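# Distance to a multiple eigenvalue in the real and complex Ginibre ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wilkinson distance of a matrix is the norm of the smallest perturbation that gives it a multiple eigenvalue. We find its limiting distribution for $n\times n$ Ginibre matrices with entries of unit variance. The distance is of order $1/n$. After multiplication by $n$, its survival function tends to $e^{-t^2}$ for complex matrices. For real matrices the limit is $\exp(-\sqrt{2/\pi}\,t-t^2/2)$ if complex perturbations are allowed, and $\exp(-\sqrt{2/\pi}\,t-t^2/4)$ if they are not. This gives the limit law of Demmel's condition number for the eigenvalue problem, and of the level at which two components of the pseudospectrum first merge. The proof rests on a joint Poisson limit for the closest pairs of eigenvalues and their condition numbers.

## 1 Introduction

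Random matrices have long served in numerical analysis as models of typical input. The difficulty of an input is measured by its distance to the set on which the problem is ill-posed. For matrix inversion this distance is the least singular value. For the eigenvalue problem it is
$$w(A)=\min\{\|E\| : E\in\mathbb C^{n\times n},\ A+E\text{ has a multiple eigenvalue}\},\tag{1}$$
where $\|\cdot\|$ denotes the Frobenius norm throughout. The study of (1) goes back to Wilkinson [1], and [2] gives a recent survey. Alam and Bora [3], see also [4], proved that $w(A)$ is the smallest $\varepsilon$ for which the closed $\varepsilon$-pseudospectrum has fewer than $n$ components. Its value is the same in the operator norm.

Demmel [5] asked how likely a random input is to be nearly ill-posed. He estimated volumes of tubes around algebraic varieties and obtained bounds for inversion, polynomial roots and eigenvalues. For inversion, Edelman [6] then found the exact distribution. For eigenvalues, Bürgisser, Cucker and Lotz [7, 8] refined the tube method. For real Gaussian matrices their estimate bounds the scale-invariant condition number by a quantity of order $n^4$. Pseudospectral shattering [9] also yields polynomial lower bounds on $w$. These estimates are not sharp in $n$, and to our knowledge the limit law of (1) has remained unknown for both real and complex Gaussian matrices.

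Two related quantities are well understood. The first is the condition number $\kappa(\lambda)=\|P_\lambda\|$ of a simple eigenvalue, where $P_\lambda$ is its spectral projector. Its square is the self-overlap of Chalker and Mehlig [10], whose distribution was found by Bourgade and Dubach [11] and by Fyodorov [12]. The second is the smallest gap between eigenvalues. Poisson limits for small gaps were obtained by Shi and Jiang [13] for complex matrices, and by Lopatto and Meeker [14] for real matrices away from the real axis.

The distance (1) involves both. For a pair of eigenvalues $\{\lambda,\lambda'\}$ put
$$m=\frac{\lambda+\lambda'}2,\qquad s=|\lambda-\lambda'|,\qquad d=\frac{s}{4\max(\kappa(\lambda),\kappa(\lambda'))}.\tag{2}$$
A nearly defective $2\times2$ matrix has $w\approx d$, which suggests that $w$ is close to the least value of $d$ in general. Two difficulties arise. The relevant pairs are rare and their gaps and condition numbers are strongly dependent, so we need the law of $\kappa$ conditioned on several near collisions at once. Moreover, bounding the spectral expansion of the resolvent term by term gives a contribution of order $n$ from the remaining eigenvalues, as large as the effect we seek.

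We write $G$ for the $n\times n$ Ginibre matrix. Its entries are independent standard Gaussians with $\mathbb E|G_{ij}|^2=1$, real if $\beta=1$ and complex if $\beta=2$.

## 2 Statement and discussion of the main results

For a real matrix there are two further natural distances. Let $w_{\mathbb R}$ be defined by (1) with $E$ real. Let $w_0$ be defined in the same way, with the added requirement that the multiple eigenvalue be real. This last version is the one used in [8].

**Theorem 2.1.** *Fix $t\ge0$ and let $n\to\infty$. For the complex Ginibre ensemble,*
$$\mathbb P(n\,w(G)>t)\to e^{-t^2}.\tag{3}$$
*For the real Ginibre ensemble,*
$$\mathbb P(n\,w(G)>t)\to e^{-\sqrt{2/\pi}\,t-t^2/2},\qquad \mathbb P(n\,w_{\mathbb R}(G)>t)\to e^{-\sqrt{2/\pi}\,t-t^2/4},\tag{4}$$
$$\mathbb P(n\,w_0(G)>t)\to e^{-\sqrt{2/\pi}\,t}.\tag{5}$$

The linear term in (4) comes from collisions on the real axis and the quadratic term from collisions away from it. Although only about $\sqrt n$ eigenvalues are real, the two mechanisms act on the same scale.

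**Corollary 2.2.** *Let $F(t)$ be the limit in Theorem 2.1 for the ensemble and distance considered.*

1. *Demmel's condition number satisfies $\mathbb P(\|G\|/w(G)\le xn^2)\to F(1/x)$ for $x>0$, and likewise for $w_{\mathbb R}$ and $w_0$.*
2. *The $tn^{-3/2}$-pseudospectrum of $G/\sqrt n$ has $n$ components with probability tending to $F(t)$, where $F$ is the limit for $w$.*
3. *For $\beta=1$, the nearest real matrix with a multiple eigenvalue has that eigenvalue on the real axis with probability tending to $\sqrt2\,e^{2/\pi}\operatorname{erfc}(\sqrt{2/\pi})\approx0.693$.*

These laws come from a limit for the whole family of numbers (2). For $\beta=1$, call a pair *axial* if it is invariant under conjugation, and *planar* if it is not axial and $\operatorname{Im}m\ge0$. The other pairs are mirror images of planar ones. For $\beta=2$ every pair is called planar.

**Theorem 2.3.** *The points $(m/\sqrt n,\,nd)$ of the planar pairs converge in distribution to a Poisson process with intensity*
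$$\frac4\pi\,(1-|\zeta|^2)\,t\;d^2\zeta\,dt,\qquad t\ge0,\tag{6}$$
*where $\zeta$ ranges over the unit disc if $\beta=2$ and over its upper half if $\beta=1$. For $\beta=1$, the points of the axial pairs converge, jointly with these, to an independent Poisson process with intensity*
$$\Big(\frac2\pi\Big)^{3/2}\sqrt{1-\zeta^2}\;d\zeta\,dt,\qquad -1<\zeta<1,\quad t\ge0.\tag{7}$$

**Remark 2.4.** For $\beta=2$ and fixed $n$, the degree of the discriminant gives $\mathbb P(w\le\varepsilon)\sim n(n-1)\varepsilon^2$ as $\varepsilon\to0$, see [5]. This agrees with (3) for small $t$. It does not imply (3), since at $\varepsilon\asymp1/n$ the tube overlaps itself. Our proof uses Gaussian entries throughout, and we make no claim about other distributions.

Section 3.1 collects exact formulas and moment bounds. Section 3.2 gives estimates for the whole spectrum, including the resolvent bound. In Section 3.3 we condition on several close pairs and find the law of their condition numbers. Theorem 2.3 is proved in Section 3.4, and Theorem 2.1 and Corollary 2.2 in Section 3.5.

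## 3 Proofs of the results

Constants $C,c>0$ may depend on fixed parameters but not on $n$. We write "w.h.p." for "with probability tending to one", and $Y=O_P(a_n)$ if $\|Y\|/a_n$ is tight. The nuclear norm is $\|\cdot\|_1$. We put $\langle z\rangle=1+|z|$ and $\Delta(z)=\prod_{i<j}(z_j-z_i)$. Finally,
$$r=n^{-0.16}.$$
A pair is *close* if $s\le r$, and *isolated* if no third eigenvalue lies within $10r$ of its midpoint.

### 3.1 Schur decomposition and characteristic polynomials

Let $\Lambda=(\lambda_1,\dots,\lambda_k)$ be distinct points, closed under conjugation if $\beta=1$. Let $X$ be a Ginibre matrix of size $N=n-k$, and put
$$f(z)=\det(X-z),\qquad R(z)=(X-z)^{-1},\qquad \varphi(z)=|f(z)|e^{-|z|^2/2}.$$
We recall the partial Schur decomposition [12, 15, 16, 17]. The correlation function of the eigenvalues of $G$ is
$$\rho(\Lambda)=c_{n,k}\,|\Delta(\Lambda)|^\beta\;\mathbb E\prod_i\varphi(\lambda_i)^\beta\prod_{y=\operatorname{Im}\lambda_i>0}2e^{2y^2}\operatorname{erfc}(\sqrt2y).\tag{8}$$
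For $\beta=2$ the last product is absent and $c_{n,k}^{-1}=\pi^k\prod_{j=N}^{n-1}j!$. For $\beta=1$ we have $c_{n,k}^{-1}=\prod_{j=N+1}^n2^{j/2}\Gamma(j/2)$, and $\rho$ is a density in the real points and the points of the upper half-plane.

Let $\mathbb P_\Lambda$ be the law of $G$ conditioned to have the eigenvalues $\Lambda$. Under $\mathbb P_\Lambda$, $G$ is a Haar conjugate of
$$\begin{pmatrix}T&B\\0&X\end{pmatrix},\tag{9}$$
with three independent blocks:

- $B$ has independent standard Gaussian entries.
- $X$ has the Ginibre law reweighted by $W_\Lambda=\prod_i|f(\lambda_i)|^\beta$.
- $T$ is block upper triangular with spectrum $\Lambda$, in any prescribed order, and has independent standard Gaussians above its diagonal blocks.

The diagonal blocks of $T$ are scalars, except that for $\beta=1$ a pair $x\pm iy$ gives $\left(\begin{smallmatrix}x&b\\-c&x\end{smallmatrix}\right)$ with $b\ge c>0$ and $bc=y^2$. The variables $\delta=b-c$ of these blocks are independent of each other and of the Gaussian entries, with density proportional to $\delta e^{-\delta^2/2}(\delta^2+4y^2)^{-1/2}$. They have Gaussian tails uniformly in $y$. Within such a block the condition number is $(1+\delta^2/4y^2)^{1/2}$.

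The law $\mathbb P_\Lambda$ inherits invariance under transposition from $G$. If $\hat P_\lambda$ is the spectral projector of $T$, then
$$P_\lambda=\begin{pmatrix}\hat P_\lambda&-\hat P_\lambda BR(\lambda)\\0&0\end{pmatrix},\qquad \kappa(\lambda)\le\|\hat P_\lambda\|\,(1+\|BR(\lambda)\|).\tag{10}$$

Let $\exp_l(x)=\sum_{j\le l}x^j/j!$. We use two exact formulas, see [18] and [19]:
$$\beta=2:\quad \mathbb E\prod_{i=1}^K|f(z_i)|^2=M_K\frac{\det[\exp_{N+K-1}(z_i\bar z_j)]}{|\Delta(z)|^2},\qquad M_K=\prod_{j=0}^{K-1}(N+j)!,\tag{11}$$
$$\beta=1:\quad \mathbb E\prod_{i=1}^{2K}f(z_i)=M_K\frac{\operatorname{Pf}[(z_j-z_i)\exp_{N+2K-2}(z_iz_j)]}{\Delta(z)},\qquad M_K=\prod_{j=0}^{K-1}(N+2j)!.\tag{12}$$
For $\beta=1$, the duplication formula gives $c_{n,2K}^{-1}=(2\sqrt{2\pi})^KM_K$.

**Lemma 3.1.** *Let $\Theta(z)=\prod_{i<j}\langle z_i-z_j\rangle^{-2}\langle z_i-\bar z_j\rangle^{-2(2-\beta)}$. For all $z\in\mathbb C^K$,*
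$$\mathbb E\prod_{i=1}^K\varphi(z_i)^2\le CM_K\Theta(z).\tag{13}$$
*If $\beta=2$, or if the real points of $\Lambda$ can be grouped into pairs of diameter at most $2$, then*
$$\rho(\Lambda)\le C\prod_{i<j}\min(1,|\lambda_i-\lambda_j|)^\beta.\tag{14}$$
*If $\beta=1$ and $k=3$, then $\rho(\Lambda)\le Cn^{1/4}|\Delta(\Lambda)|$.*

*Proof.* Write $z\bar u=xe^{i\theta}$. The Poisson weights $e^{-x}x^j/j!$ are unimodal and at most $C/\sqrt x$. Abel summation and the identity $|z-u|^2=(|z|-|u|)^2+x|1-e^{i\theta}|^2$ therefore give
$$|\exp_l(z\bar u)|\,e^{-(|z|^2+|u|^2)/2}\le C/\langle z-u\rangle.$$
Multiply the entries in (11) and (12) by $e^{-(|z_i|^2+|z_j|^2)/2}$. Those in (11) are then bounded. Those in (12) are at most $C\langle\operatorname{Im}z_i\rangle^{1/2}\langle\operatorname{Im}z_j\rangle^{1/2}$.

It remains to remove the zeros of $\Delta$. If $F$ is entire with values in a Banach space and $q>0$, then $\|F(z)e^{-\bar az}\|^q$ is subharmonic. Hence
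$$\sup_{|z-a|\le1}\big(\|F(z)\|e^{-|z|^2/2}\big)^q\le C\int_{|z-a|\le2}\big(\|F(z)\|e^{-|z|^2/2}\big)^q\,d^2z.\tag{15}$$
Apply this in each variable, to $\prod f(z_i)\in L^2(\mathbb P)$ if $\beta=2$ and to the left side of (12) if $\beta=1$. Take $q$ so small that $|\Delta|^{-q}$ is locally integrable. This replaces each denominator $|z_i-z_j|$ by $\langle z_i-z_j\rangle$. We obtain (13), using the list $z_1,\bar z_1,\dots,z_K,\bar z_K$ when $\beta=1$.

For (14), insert (13) in (8). Use $2\varphi(x)\varphi(x')\le\varphi(x)^2+\varphi(x')^2$ for each pair of real points, and $e^{2y^2}\operatorname{erfc}(\sqrt2y)\le C/\langle y\rangle$. For $k=3$, Cauchy–Schwarz bounds the expectation in (8) by $C\sqrt{M_1M_2}$, and $c_{n,3}\sqrt{M_1M_2}\le Cn^{1/4}$. ∎

A complex-valued affine function $\ell$ of a Gaussian vector has $\mathbb P(|\ell|\le\varepsilon\|\ell\|_{L^2})\le C\varepsilon$, and its positive moments are comparable. With Hölder's inequality this gives
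$$\mathbb E\prod_j|\ell_j|^{a_j}\asymp\prod_j\|\ell_j\|_{L^2}^{a_j}\qquad(a_1>-1,\quad a_2,a_3,\ldots\ge0).\tag{16}$$
The next lemma adapts an argument of Sankar, Spielman and Teng [20] to weighted measures.

**Lemma 3.2.** *Let $W=\prod_j|f(z_j)|^{a_j}$ with $a_j\ge0$, and let $0<q<a_1+1$. Uniformly in the points,*
$$\mathbb E\,W\|R(z_1)\|^q\le Cn^{q/2}\,\mathbb EW.$$
*The same bound holds with $BR(z_1)$ in place of $R(z_1)$.*

*Proof.* For an independent standard Gaussian vector $g$, we have $\mathbb E_g|Rg|^q\asymp\|R\|^q$, and similarly for $BR$. By invariance under conjugation, it suffices to prove $\mathbb EW|R(z_1)e_1|^q\le C\,\mathbb EW$.

Condition on all rows of $X$ except the first. Each $f(z_j)$ is affine in that row. Also $|R(z_1)e_1|=1/|\ell|$, where $\ell$ is $f(z_1)$ divided by the norm of its vector of first-row cofactors. Since $\|\ell\|_{L^2}\ge1$, two applications of (16) finish the proof. ∎

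### 3.2 Bounds on the whole spectrum

**Lemma 3.3.** *The following hold w.h.p.*

1. *The spectral radius is at most $(1+o(1))\sqrt n$, and no unit disc contains more than $n^{0.001}$ eigenvalues.*
2. *Every close pair is isolated. If $\beta=1$, it is axial or has $|\operatorname{Im}m|\ge2$.*
3. *$\big(\sum_\lambda\kappa(\lambda)^3\big)^{1/3}\le n^{0.835}$.*
4. *Let $|z|\le2\sqrt n$. Let $\mathcal S$ be any set of eigenvalues that contains those within $r/4$ of $z$ and none farther than $1$ from $z$. Then*
$$\Big\|(G-z)^{-1}-\sum_{\lambda\in\mathcal S}\frac{P_\lambda}{\lambda-z}\Big\|\le n^{0.996}.\tag{17}$$

*Proof.* (1) The bound on the spectral radius is classical [17], and from now on we count only eigenvalues with $|\lambda|\le2\sqrt n$. By (14), the number of eigenvalues in a unit disc has bounded moments of every order. For $\beta=1$, count the real eigenvalues and those in the upper half-plane separately, using even factorial moments. A union bound gives the claim.

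(2) By Lemma 3.1, the following configurations, each of diameter at most $40r$, have vanishing expected number:

- Three eigenvalues, all in the upper half-plane if $\beta=1$. The expectation is $O(nr^{10})$.
- For $\beta=1$, two eigenvalues with imaginary parts in $(0,3)$. The expectation is $O(\sqrt n\,r^4)$.
- For $\beta=1$, a triple closed under conjugation. The expectation is $O(n^{3/4}r^5)$.

Any violation of (2), together with its mirror image when $\beta=1$, contains one of these.

(3) Use (10) and Lemma 3.2, conditioning on one eigenvalue and its conjugate. For $\beta=2$, or for $|\operatorname{Im}\lambda|\ge1$, the weight is $|f(\lambda)|^2$ and $\rho\le C$. These eigenvalues contribute at most $Cn^{1+q/2}$ to $\mathbb E\sum\kappa^q$ for $q<3$. Take $q=2.99$, so that $1/2+1/q<0.835$.

For $\beta=1$, the strip $|\operatorname{Im}\lambda|<1$ contributes at most $Cn^{1/2+q/2}$ for $q<2$. Indeed, real eigenvalues have weight $|f(\lambda)|$ and expected number $O(\sqrt n)$ by [15]. Non-real ones have $\rho\le Cy$ and $\|\hat P_\lambda\|\le1+\delta/2y$, where $y=|\operatorname{Im}\lambda|$. Take $q=1.9$. Markov's inequality and the monotonicity of $\ell^q$ norms give (3).

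(4) Let $L=n^{0.48}$. Consider the $O(n^{0.04})$ points $z'$ of modulus at most $3\sqrt n$ whose coordinates lie in $L(\mathbb Z+\frac12)$. W.h.p. each has $\|(G-z')^{-1}\|\le n^{0.9}$, by Lemma 3.2 applied to $G$ with $W=1$ and $q=1/2$. By (14), w.h.p. each is also at distance at least $r$ from the spectrum.

Choose such a point with $|z-z'|\le L$. The matrix in (17) equals
$$(G-z')^{-1}+\sum_{\lambda\notin\mathcal S}\Big(\frac1{\lambda-z}-\frac1{\lambda-z'}\Big)P_\lambda-\sum_{\lambda\in\mathcal S}\frac{P_\lambda}{\lambda-z'}.$$
Put $h(u)=\min(r^{-1},|u|^{-1},L|u|^{-2})$. The coefficient of each $P_\lambda$ is at most $C(h(\lambda-z)+h(\lambda-z'))$. By (1), uniformly in $u$,
$$\sum_\lambda h(\lambda-u)^{3/2}\le Cn^{0.001}(r^{-3/2}+L^{1/2})\le Cn^{0.241}.$$
Hölder's inequality and (3) bound the two sums by $Cn^{0.835+0.1607}$, which proves (17). ∎

From now on we describe a pair by $\zeta=m/\sqrt n$ and $\sigma=n^{1/4}s$.

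**Lemma 3.4.** *Fix $t>0$. The expected number of close pairs with $nd\le t$ has density at most*
$$C\sigma\min(1,\sigma^{-3})\,d\sigma\,d\zeta\quad\text{for axial pairs},\qquad C\sigma^3\min(1,\sigma^{-5})\,d\sigma\,d^2\zeta\quad\text{for planar pairs}.$$
*For $\beta=1$, the second bound refers to pairs with $\operatorname{Im}m\ge2$.*

*Proof.* Without the condition on $d$, the densities are at most $C\sigma$ and $C\sigma^3$ by (14). Now condition on the pair.

The variable $s\|\hat P_\lambda\|$ has bounded moments of all orders. If $T$ is $2\times2$, it equals $(s^2+|\gamma|^2)^{1/2}$, where $\gamma$ is the Gaussian entry or $\delta$. If $T$ is $4\times4$, with off-diagonal block $Y$, it is at most $s+2\|Y\|$ times the condition numbers of the two diagonal blocks.

By (10) and Lemma 3.2, $\mathbb E_\Lambda(s\kappa)^q\le Cn^{q/2}$ for either eigenvalue, with $q=3/2$ for axial and $q=5/2$ for planar pairs. The event $nd\le t$ means $s\max\kappa\ge\sqrt n\,\sigma^2/4t$. Apply Markov's inequality. ∎

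### 3.3 Conditioning on close pairs

Fix distinct $\zeta_1,\dots,\zeta_p$ in the open unit disc and nonzero $\omega_1,\dots,\omega_p$. Put
$$m_j=\sqrt n\,\zeta_j,\qquad \lambda_j,\lambda_j'=m_j\pm\tfrac12n^{-1/4}\omega_j,\qquad s_j=n^{-1/4}|\omega_j|.$$
For $\beta=1$, each pair is either axial, with $\zeta_j$ real and $\omega_j$ real or imaginary, or planar, with $\operatorname{Im}\zeta_j>0$. Let $\Lambda$ consist of these points, with their conjugates if $\beta=1$. Set $(\mathbb F_j,a_j)=(\mathbb R,2)$ for an axial pair and $(\mathbb C,4)$ for a planar pair. Let $J_j=(\lambda_j'-\lambda_j)P_{\lambda_j}$.

**Proposition 3.5.**

(a) *We have $\rho(\Lambda)\sim\prod_j\rho_j$. Here $\rho_j=s_j/(2\sqrt{2\pi})$ for two real points, $\rho_j=s_j/\sqrt{2\pi}$ for a conjugate pair, and $\rho_j=s_j^2/\pi^2$ for a planar pair.*

(b) *Under $\mathbb P_\Lambda$, the variables $\|J_j\|/\sqrt n$ converge jointly in law to*
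$$\mu_j=\sqrt{1-|\zeta_j|^2}\;|\gamma_j|/|\eta_j|.$$
*All $\gamma_j,\eta_j$ are independent, $\gamma_j$ is standard Gaussian in $\mathbb F_j$, and $\eta_j$ has that Gaussian law reweighted by $|\eta|^{a_j}$.*

(c) *Under $\mathbb P_\Lambda$, the pairs are isolated w.h.p., and $P_{\lambda_j}+P_{\lambda_j'}=O_P(\sqrt n)$. For a planar pair with $\beta=1$, also $\operatorname{tr}J_j^\top J_j=O_P(n^{-1/4})\|J_j\|^2$.*

*Proof.* **Step 1: merging the two points of each pair.** Let
$$W^\pm=\prod_{\rm axial}f(\lambda_j)f(\lambda_j')\prod_{\rm planar}|f(\lambda_j)f(\lambda_j')|^2,\qquad W_0=\prod_j|f(m_j)|^{a_j}.$$
Then $W_\Lambda=|W^\pm|$, and $\mathbb EW^\pm$ is given by (11) or (12) with $K=\sum a_j/2$.

Normalize the entries as in Lemma 3.1. Replacing $\exp_l$ by $\exp$ changes them by $O(e^{-cn})$. Their moduli become $e^{-|z_i-z_j|^2/2}$ in (11) and $|z_i-z_j|e^{-|z_i-\bar z_j|^2/2}$ in (12). Up to exponentially small errors, the determinant or Pfaffian thus has one factor for each pair. The modulus of this factor is $1-e^{-s^2}$ for $\beta=2$, and $s(1+o(1))$ for an axial pair. For a planar pair with $\beta=1$ and imaginary parts $y,y'$, it is
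$$|4yy'-(4yy'+s^2)e^{-s^2}|\sim4yy's^2.$$
In particular,
$$|\mathbb EW^\pm|\asymp\Omega:=M_K\,\Theta(\mathbf m)\prod_je^{a_j|m_j|^2/2},$$
where $\mathbf m$ lists each $m_j$ exactly $a_j/2$ times.

Put $F_j(z)=f(z)e^{-\bar m_j(z-m_j)}$, and let $S_j$ be the supremum of $|F_j|$ on $|z-m_j|\le1$. By (15) and (13), $\mathbb E\prod S_j^{a_j}\le C\Omega$. Since $f(\lambda_j)f(\lambda_j')=F_j(\lambda_j)F_j(\lambda_j')$, Cauchy's estimate gives
$$\mathbb E|W^\pm-W_0|\le Cn^{-1/4}\Omega.\tag{18}$$
Hence $\mathbb EW_\Lambda\sim\mathbb EW_0\sim|\mathbb EW^\pm|$. Inserting the factors above in (8), with $e^{2y^2}\operatorname{erfc}(\sqrt2y)\sim1/(\sqrt{2\pi}\,y)$ as $y\to\infty$, proves (a).

Let $\mathbb Q$ be the Ginibre law of $X$ reweighted by $W_0$. By (18), its total variation distance from the law of $X$ under $\mathbb P_\Lambda$ tends to zero. We pass freely between the two. From (13),
$$\mathbb EW_0^2\le n^C(\mathbb EW_0)^2,\qquad\text{so that}\qquad\mathbb Q(\mathcal A)\le n^C\,\mathbb P(\mathcal A)^{1/2}\tag{19}$$
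for every event $\mathcal A$.

The function $F_j(z)BR(z)$ is entire. Let $S_j'$ be the supremum of its norm on the same disc. By (15), (13) and Lemma 3.2, the $a_j$-th moments under $\mathbb Q$ of $S_j/|f(m_j)|$ and of $S_j'/(\sqrt n\,|f(m_j)|)$ are bounded. Cauchy's estimate now shows that w.h.p. $f$ has no zero within $10r$ of $m_j$, which is the isolation claim. It also gives, with $R_j=R(m_j)$,
$$BR_j=O_P(\sqrt n),\qquad BR(z)-BR_j=O_P(n^{1/4})\quad\text{for }z=\lambda_j,\lambda_j'.\tag{20}$$

**Step 2: the block $T$.** Order $T$ so that the blocks of each pair are adjacent. Write $T=T_0+T_1$, where $T_0$ is the following block diagonal normal matrix. Its $j$-th part is $m_jI_2$, except for a planar pair with $\beta=1$, where it is $\operatorname{diag}(Z_j,Z_j)$ with
$$Z_j=\begin{pmatrix}\operatorname{Re}m_j&\operatorname{Im}m_j\\-\operatorname{Im}m_j&\operatorname{Re}m_j\end{pmatrix}.$$
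Then $T_1=O_P(1)$, and the distinct eigenvalues of $T_0$ are at least $c\sqrt n$ apart.

Let $\Pi$ be the spectral projector of $T$ for $\{\lambda_j,\lambda_j'\}$, and $\Pi_0$ that of $T_0$ for $m_j$. We have $\Pi-\Pi_0=O_P(n^{-1/2})$, and $\Pi_0$ annihilates $T_0-m_j$ on both sides. Therefore
$$(\lambda_j-\lambda_j')\hat P_{\lambda_j}=\Pi(T-\lambda_j')\Pi=\Pi_0T_1\Pi_0+O_P(n^{-1/4})=\gamma_jv_jt_j+O_P(n^{-1/4}).\tag{21}$$
The column $v_j$ and the row $t_j$ are supported on the coordinates of the $j$-th pair, as follows.

- If the $j$-th part of $T_0$ is $m_jI_2$, then $v_j=(1,0)^\top$ and $t_j=(0,1)$. The scalar $\gamma_j$ is the Gaussian entry above the diagonal, or $\delta$ for a conjugate pair. In the latter case $c\le y\to0$, and $\delta$ tends in law to the modulus of a real standard Gaussian.
- Otherwise let $v=(1,i)^\top/\sqrt2$, and let $Y$ be the Gaussian block joining the two diagonal blocks. Then $v_j=(v^\top,0)^\top$, $t_j=(0,v^*)$, and $\gamma_j=v^*Yv$ is a standard complex Gaussian. The diagonal blocks are $Z_j+\frac\delta2\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O_P(n^{-1/4})$. They enter only the error term, because $v^*\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)v=0$.

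The rows $b_j=t_jB$ are independent standard Gaussian vectors in $\mathbb F_j^N$, independent of $T$ and $X$. By (10), (20) and (21),
$$\|J_j\|=|\gamma_j|\,|b_jR_j|+O_P(n^{1/4}).\tag{22}$$

The upper right block of $P_{\lambda_j}+P_{\lambda_j'}$ is
$$-\Pi BR(\lambda_j')-\hat P_{\lambda_j}B\big(R(\lambda_j)-R(\lambda_j')\big)=O_P(\sqrt n).$$
The unit right eigenvector for $\lambda_j$ equals $v_j+O_P(n^{-1/4})$ up to a phase. In the second case above $v_j^\top v_j=0$, which gives the bound on $\operatorname{tr}J_j^\top J_j$. This proves (c).

**Step 3: orthogonality of resolvents.** Let $\mathcal Z$ be the spectrum of $T_0$. We claim that for distinct $z,u\in\mathcal Z$,
$$\|R(z)R(u)^*\|_1=O_P(n^{7/8}),\qquad \|R(z)^*R(u)\|_1=O_P(n^{7/8}).\tag{23}$$
By transposition it suffices to treat $A=R(z)R(u)^*$.

To $z=m_j$ attach the eigenvalue $\lambda_j$ and the row $b_z=b_j$. For a planar pair with $\beta=1$, attach their conjugates to $\bar m_j$. By Step 2, the unit right eigenvectors attached to $z$ and $u$ have inner product $O_P(n^{-1/4})$. Since $\mathbb P_\Lambda$ is invariant under transposition, the same is true of the unit left eigenvectors.

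By (10), (20) and (21), the left eigenvector attached to $z$ can be normalized to equal $(0,b_zR(z))+O_P(n^{1/4})$. Its norm is then $O_P(\sqrt n)$. Hence
$$b_zAb_u^*=O_P(n^{3/4}).$$
Either $b_z$ and $b_u$ are independent, or $b_u=\bar b_z$ and $A$ is symmetric. In both cases, given $X$, the left side is a Gaussian quadratic form with second moment at least $\|A\|^2$. The Paley–Zygmund inequality gives $\|A\|=O_P(n^{3/4})$.

To pass to the nuclear norm, delete $l=\lfloor n^{1/4}\rfloor$ rows of $X-z$. Each remaining row has expected squared distance at least $l+1$ from the span of the other remaining rows. By Gaussian concentration and (19), w.h.p. under $\mathbb Q$ all these distances exceed $\sqrt l/2$. The sum of their inverse squares equals the sum of the inverse squared singular values of the rectangular matrix [21, Lemma A.4]. By interlacing, $R(z)$ is thus within Frobenius distance $(4n/l)^{1/2}$ of a matrix of rank $l$, and so is $R(u)$.

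The singular values of $A$ after the first $2l$ therefore sum to at most $4n/l$. So $\|A\|_1\le\sqrt{2l}\,\|A\|+4n/l$, which proves (23).

**Step 4: reduction to one vector.** Put $A_j=R_jR_j^*/n$. Its trace is tight by Lemma 3.2. Given $X$, the Laplace transform of $(|b_jR_j|^2/n)_j$ is
$$\prod_{\rm axial}\det(1+2\theta_jA_j)^{-1/2}\prod_{\rm planar}\det(1+\theta_jA_j)^{-1}.$$
Now replace all $b_j$ by a single standard Gaussian row $g$ over the field of the ensemble. The transform becomes $\det(1+\sum\theta_jA_j)^{-1}$ for $\beta=2$, and $\det(1+\sum\theta_j(A_j+\bar A_j))^{-1/2}$ for $\beta=1$.

By (23), a product of two of these matrices attached to different points of $\mathcal Z$ tends to zero in nuclear norm, in probability. The map $A\mapsto\det(1+A)$ is Lipschitz on sets bounded in that norm. The difference of the two transforms therefore tends to zero in probability.

The law $\mathbb Q$ is invariant under conjugation and transposition, and $|g|^2/n\to1$. In view of (22), part (b) will follow from
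$$\big(|R_je_1|\big)_j\ \Rightarrow\ \Big(\sqrt{1-|\zeta_j|^2}\,/\,|\eta_j|\Big)_j\quad\text{under }\mathbb Q.\tag{24}$$

**Step 5: the Hessenberg recursion.** We use the reduction applied to Ginibre determinants in [22, 23]. By a conjugation fixing $e_1$, the unweighted matrix $X$ becomes an upper Hessenberg matrix $H$ with independent entries. They are standard Gaussians on and above the diagonal, and $h_i=H_{i,i-1}>0$ satisfies $\beta h_i^2\sim\chi^2_{\beta(N-i+1)}$.

For $z=\sqrt n\,\zeta\in\mathcal Z$, let $x$ solve rows $2,\dots,N$ of $(H-z)x=0$, with $x_N=1$. Define
$$u_i=|(x_i,\dots,x_N)|,\qquad \xi_i=-\sum_{l\ge i}H_{il}x_l/u_i,\qquad D_i=zx_i/u_i+\xi_i.$$
Then $x_{i-1}=u_iD_i/h_i$ and $(H-z)x=-u_1D_1e_1$. It follows that
$$D_i=\frac{zD_{i+1}}{\sqrt{h_{i+1}^2+|D_{i+1}|^2}}+\xi_i,\qquad R(z)e_1=-\frac{x}{u_1D_1},\qquad |f(z)|=h_2\cdots h_N\,u_1|D_1|.\tag{25}$$
Given the subdiagonal and the rows below row $i$, the variable $\xi_i$ is Gaussian with $\mathbb E|\xi_i|^2=1$.

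Let $L=\lceil\log^2n\rceil$. Let $\mathcal G$ be the event that, for all $i,l\le2L+1$ and all $z\in\mathcal Z$,
$$|\xi_i|\le\log n,\qquad|H_{il}|\le\log n\ \ (l\ge i),\qquad|h_i^2/n-1|\le n^{-1/3}\ \ (i\ge2).$$
Then $\mathbb P(\mathcal G^c)\le e^{-c\log^2n}$. On $\mathcal G$ we have $|D_{2L}|\le\sqrt n+\log n$, and $|D_i|\le\theta|D_{i+1}|+\log n$ for $i<2L$, with a fixed $\theta<1$. Hence $|D_i|\le C\log n$ for $i\le L+1$. Consequently $|x_i|/u_i\le Cn^{-1/2}\log n$ for $i\le L$, and $u_1/u_{L+1}=1+O(n^{-1}\log^4n)$. Iterating (25) gives, on $\mathcal G$,
$$D_1=\tilde D+O(n^{-1/4}),\qquad \tilde D=-\sum_{i=1}^L\zeta^{i-1}\sum_{l>L}H_{il}\hat x_l,\qquad \hat x=\frac{(x_{L+1},\dots,x_N)}{u_{L+1}}.$$

Let $\mathcal F$ be generated by the subdiagonal and the rows below row $L$. Define
$$V=\prod_j\big(h_2\cdots h_N\,u_{L+1}(m_j)\big)^{a_j},\qquad \tilde W=V\prod_j|\tilde D(m_j)|^{a_j}.$$
Both $V$ and the vectors $\hat x$ are $\mathcal F$-measurable. Since $u_1\ge u_{L+1}$, applying (16) to the first row gives $V\le C\,\mathbb E[W_0\mid\mathcal F]$. On $\mathcal G$ we have $|W_0-\tilde W|\le Cn^{-1/5}V$. Off $\mathcal G$ we use Cauchy–Schwarz and (19). Together these give $\mathbb E|W_0-\tilde W|=o(\mathbb EW_0)$, so we may replace the weight $W_0$ by $\tilde W$.

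Before reweighting, the variables $\tilde D(m_j)$ are jointly centred Gaussian given $\mathcal F$, with
$$\mathbb E\big[\tilde D(m_i)\overline{\tilde D(m_j)}\mid\mathcal F\big]=\hat x(m_j)^*\hat x(m_i)\sum_{l=0}^{L-1}(\zeta_i\bar\zeta_j)^l.$$
The covariances without conjugation vanish for $\beta=2$. For $\beta=1$ they are obtained by replacing $m_j,\zeta_j$ with $\bar m_j,\bar\zeta_j$.

For distinct $z,u\in\mathcal Z$, formula (25) gives, on $\mathcal G$,
$$|\hat x(u)^*\hat x(z)|\le C\log^2n\;|e_1^*R(u)^*R(z)e_1|+o(1).$$
Averaging over conjugations of $X$ bounds the last matrix element in mean by $\|R(u)^*R(z)\|_1/N$. By (23), these inner products tend to zero in $\mathbb Q$-probability.

The conditional covariance therefore converges to that of independent Gaussians in $\mathbb F_j$ with variances $(1-|\zeta_j|^2)^{-1}$. The weight $\tilde W$ reweights this conditional Gaussian law by $\prod|\tilde D(m_j)|^{a_j}$, an operation that is continuous in the covariance. So the $D_1(m_j)$ converge jointly to $\eta_j/\sqrt{1-|\zeta_j|^2}$. Since $|R_je_1|=1/|D_1(m_j)|$, this is (24). ∎

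### 3.4 The Poisson limit

*Proof of Theorem 2.3.* We use factorial moments, as in the work on small gaps [13, 14, 24]. By Lemma 3.3, w.h.p. every pair with bounded $nd$ is close and isolated.

First restrict to isolated pairs with $\sigma\le\sigma_0$ and with $\zeta$ in a compact subset of the relevant open disc, half-disc or interval. Distinct isolated pairs are disjoint. The $p$-th factorial moment measure is therefore the integral of $\rho(\Lambda)$ times a $\mathbb P_\Lambda$-probability. The bound (14) allows dominated convergence, and Proposition 3.5 applies at almost every point.

By part (a), the limiting densities of single pairs are
$$\frac{\sigma\,d\sigma\,d\zeta}{\sqrt{2\pi}}\quad\text{(axial)},\qquad\frac{\sigma^3\,d\sigma\,d^2\zeta}{\pi}\quad\text{(planar)}.$$
Real and conjugate pairs each supply half of the first density. By (b) and (c), $\kappa(\lambda_j')/\kappa(\lambda_j)\to1$ in probability, and the variables $nd_j$ converge to the independent variables $\sigma_j^2/4\mu_j$. All factorial moments thus converge to those of a Poisson process.

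Lemma 3.4, with parts (1) and (2) of Lemma 3.3, removes the restrictions on $\sigma$ and $\zeta$. It remains to integrate over $\sigma^2\le4t\mu$.

For an axial pair, $\mathbb E|\gamma|=\mathbb E|\eta|^{-1}=\sqrt{2/\pi}$. The mass of $\{nd\le t\}$ per unit of $\zeta$ is
$$\frac{2t\,\mathbb E\mu}{\sqrt{2\pi}}=\Big(\frac2\pi\Big)^{3/2}t\sqrt{1-\zeta^2}.$$
For a planar pair, $\mathbb E|\gamma|^2=1$ and $\mathbb E|\eta|^{-2}=1/2$. The mass is
$$\frac{4t^2\,\mathbb E\mu^2}{\pi}=\frac2\pi\,t^2(1-|\zeta|^2).$$
Differentiating in $t$ gives (7) and (6). ∎

### 3.5 From close pairs to the distance

*Proof of Theorem 2.1.* Fix $t>0$ and put $\varepsilon=t/n$. Call a pair *critical* if $d\le2\varepsilon$. Label it so that $\kappa(\lambda)\ge\kappa(\lambda')$, and set
$$J=(\lambda'-\lambda)P_\lambda,\qquad\nu=\|J\|,\qquad\text{so that}\quad d=s^2/4\nu.$$
We work on the event of Lemma 3.3, on which critical pairs are close and isolated. Proposition 3.5 with $p=1$, dominated convergence and Lemma 3.4 show that w.h.p. every critical pair also satisfies
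$$\nu\ge n^{0.49},\qquad\|P_\lambda+P_{\lambda'}\|\le n^{0.51},\qquad|\operatorname{tr}J^\top J|\le n^{-0.2}\nu^2.\tag{26}$$
The last bound is asserted only for non-axial pairs with $\beta=1$. The rest of the argument is deterministic, and all errors are uniform over $\|E\|\le\varepsilon$.

Consider first an eigenvalue $\lambda$ in no critical pair. If it is in no close pair, surround it by a circle of radius $r/3$. On this circle, (17) gives $\|(G-z)^{-1}\|=o(n)$. If it is in a close pair, use radius $s/2$, which gives
$$\|(G-z)^{-1}\|\le1/d+n^{0.996}<1/\varepsilon.$$
In either case no eigenvalue crosses the circle as $E$ is switched on. So $G+E$ has exactly one eigenvalue inside it and none on it.

Surround each critical pair by the circle $|z-m|=\varrho$, where $\varrho=4\sqrt{\varepsilon\nu}$. We have $s^2\le8\varepsilon\nu$ and $\nu\le rn^{0.835}$, so $\sqrt2\,s\le\varrho\le r$. All the open discs introduced so far are disjoint. Put $\chi(z)=(\lambda-z)(\lambda'-z)$. On the circle, (17) and (26) give
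$$(G-z)^{-1}=\frac J{\chi(z)}+U(z),\qquad\|U(z)\|\le\frac{Cn^{0.51}}\varrho+n^{0.996}=o(n).$$
There $|\chi(z)|\ge14\varepsilon\nu$ and $\|UE\|_1\le\|U\|\,\|E\|=o(1)$. Since $J$ has rank one,
$$\frac{\det(G+E-z)}{\det(G-z)}=\det(1+UE)\Big(1+\frac{\operatorname{tr}[(1+UE)^{-1}JE]}{\chi(z)}\Big)=\frac{\chi(z)+\operatorname{tr}JE}{\chi(z)}+o(1).$$
The right side is within $1/14+o(1)$ of $1$. By Rouché's theorem, $G+E$ has exactly two eigenvalues $\tilde\lambda,\tilde\lambda'$ inside the circle.

Integrate the logarithm of this identity against $1$ and against $z-m$. The first two power sums of $\tilde\lambda-m$ and $\tilde\lambda'-m$ then agree with those for the roots of $\chi+\operatorname{tr}JE$, up to $o(\varrho)$ and $o(\varrho^2)$ respectively. Therefore
$$\mathcal D(E):=(\tilde\lambda-\tilde\lambda')^2=(\lambda-\lambda')^2-4\operatorname{tr}JE+o(\varepsilon\nu).\tag{27}$$
The function $\mathcal D$ is continuous. We have located all $n$ eigenvalues, so $G+E$ has a multiple eigenvalue exactly when $\mathcal D(E)=0$ for some critical pair. We now find the least norm of such a zero, within the ball $\|E\|\le\varepsilon$.

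*Complex $E$.* Since $|\operatorname{tr}JE|\le\nu\|E\|$, a zero has $\|E\|\ge d-o(\varepsilon)$. On the complex line spanned by $J^*$, equality holds in the bound on $\operatorname{tr}JE$. A winding number argument in (27) then gives a zero of norm $d+o(\varepsilon)$.

*Real $E$, axial pair.* The same lower bound holds, and $\mathcal D$ is real. The matrix $J$ is real for two real eigenvalues. For a conjugate pair, $\|\operatorname{Im}J\|=\frac s2\|P_\lambda+P_{\lambda'}\|=o(\nu)$. The intermediate value theorem on the line spanned by $\operatorname{Re}J^\top$ gives a zero of norm $d+o(\varepsilon)$. The resulting double eigenvalue is real.

*Real $E$, planar pair.* By (26), $\operatorname{Re}J$ and $\operatorname{Im}J$ are asymptotically orthogonal, each of norm $(1+o(1))\nu/\sqrt2$. Hence $|\operatorname{tr}JE|\le(1+o(1))\nu\|E\|/\sqrt2$. On the plane spanned by their transposes, $E\mapsto\operatorname{tr}JE$ is asymptotically a similarity with this ratio. The winding number argument shows that the least zero has norm $\sqrt2\,d+o(\varepsilon)$. The double eigenvalue is not real, because the circle avoids the axis.

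Let $d_a$ and $d_p$ be the least values of $d$ over axial and planar pairs, with $d_a=\infty$ for $\beta=2$. We have shown that, after truncation at $t/n$ and up to $o(1/n)$,
$$w=\min(d_a,d_p),\qquad w_{\mathbb R}=\min(d_a,\sqrt2\,d_p),\qquad w_0=d_a.\tag{28}$$
By Theorem 2.3, $nd_a$ and $nd_p$ are asymptotically independent. Integrating (7) and (6) gives
$$\mathbb P(nd_a>t)\to e^{-\sqrt{2/\pi}\,t}\quad(\beta=1),\qquad\mathbb P(nd_p>t)\to e^{-\beta t^2/2}.$$
These limits are continuous and the truncation level is arbitrary, so (3)–(5) follow. ∎

*Proof of Corollary 2.2.* Part 1 follows from $\|G\|/n\to1$. Part 2 follows from the characterization of $w$ in [3, 4]. By the proof of (28), the event in part 3 differs from $\{d_a<\sqrt2\,d_p\}$ by an event of vanishing probability. Its limiting probability is
$$\int_0^\infty\sqrt{2/\pi}\;e^{-\sqrt{2/\pi}\,t-t^2/4}\,dt=\sqrt2\,e^{2/\pi}\operatorname{erfc}\big(\sqrt{2/\pi}\big).\qquad∎$$
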